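\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[text={460pt,600pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\n}{\mathbf{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Conditioning Lévy trees by their maximal degree]{Conditioning Lévy trees by their maximal degree: a short proof via the first largest node}
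\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham, Delmas and Nassif described the law of a (sub)critical Lévy tree given its maximal degree. We give a short proof of their theorem in its full generality: the Lévy measure may have atoms and the Grey condition may fail. We cut the tree at the first of its largest nodes. The compensation formula then yields an exact disintegration, together with a linear equation whose iteration produces their formula. The conditioning is never approximated. As an application, we recover their local limit theorems in total variation, and we remove their assumption on the atoms of the Lévy measure in the critical case.
\end{abstract}

\maketitle

\section{Introduction and main results}

The genealogy of a continuous-state branching process is described by a Lévy tree, constructed by Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG02,DLG05}. Each jump of the branching process corresponds to an infinite branching point of the tree, and the size of the jump is called the degree of that point. This paper concerns the law of the tree given its maximal degree.

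For Bienaymé-Galton-Watson trees, He \cite{He17} found the local limits under this conditioning: an infinite spine appears in the critical case, and a vertex with infinitely many children in the subcritical case. In the continuum, He and Li \cite{HL} studied branching processes with a large maximal jump, and He \cite{He22} treated critical Lévy trees whose maximal degree exceeds a large value.

Abraham, Delmas and Nassif \cite{ADN} then gave an explicit description of the Lévy tree whose maximal degree is \emph{equal} to $\delta$, and used it to obtain local limits. Their proof first computes the joint law of the maximal degree and the total mass, and establishes a Poissonian decomposition along the large nodes, a case of the pruning theorem of \cite{ADV}. This settles the atoms of the Lévy measure. For other values of $\delta$, they condition the maximal degree to lie in $(\delta-\varepsilon,\delta+\varepsilon)$ and let $\varepsilon\to0$. That step needs estimates on the number of large nodes, the continuity of grafting in the Skorokhod topology, a convergence result for conditioned forests and a differentiation theorem for measures. More recently, under the Grey condition, Abraham and Delmas \cite{AD26} represented the conditioned tree as a truncated Kesten tree and read the critical local limit from this coupling.

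Our aim is to prove the description of \cite{ADN} directly. We use no result of that paper, only the classical facts listed in Section~\ref{sec:prelim}.

\subsection{Lévy trees}
Throughout, the branching mechanism is
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\e^{-\lambda r}-1+\lambda r)\,\pi(\dd r),
\]
with $\alpha,\beta\geq0$, $\pi\neq0$ and $\int(r\wedge r^2)\,\pi(\dd r)<\infty$. It is critical if $\alpha=0$ and subcritical if $\alpha>0$. Our only further assumption is
\begin{equation}\label{eq:infvar}
\beta>0\quad\text{or}\quad\int_{(0,1)}r\,\pi(\dd r)=\infty.
\end{equation}
In this introduction alone we also assume the Grey condition $\int^\infty\dd\lambda/\psi(\lambda)<\infty$, so that the results can be phrased in terms of compact real trees.

Let $\n=\n^\psi$ be the excursion measure of the Lévy tree $\T$. We write $\mu$ for its mass measure, $\sigma$ for its total mass and $\Delta$ for its maximal degree. Let $\PP_r$ be the law of the forest obtained by joining at their roots the atoms of a Poisson measure with intensity $r\n$; its root has degree $r$. The symbol $\T\circledast_i(x_i,\T_i)$ stands for $\T$ with each $\T_i$ grafted at $x_i$. For $\delta>0$, set
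\begin{equation}\label{eq:notation}
\begin{gathered}
\QQ_\delta=\PP_\delta(\,\cdot\mid\Delta\leq\delta),\qquad
p(\delta)=\e^{-\delta\n[\Delta>\delta]},\qquad
\g(\delta)=\pi(\{\delta\})\,p(\delta),\\
M_\delta=\sum_{k\geq0}\frac{\g(\delta)^k\sigma^{k+1}}{(k+1)!},\qquad
m(\delta)=\n\big[M_\delta\ind{\Delta<\delta}\big].
\end{gathered}
\end{equation}
Thus $M_\delta=(\e^{\g(\delta)\sigma}-1)/\g(\delta)$ at an atom of $\pi$, and $M_\delta=\sigma$ elsewhere. When $\pi$ is finite, we put $\psi_0(\lambda)=(\alpha+\int r\,\pi(\dd r))\lambda+\beta\lambda^2$.

\subsection{Main results}
The following is \cite[Theorem 1.5]{ADN}.

\begin{thm}\label{thm:intro}
For every $\delta>0$ with $\pi([\delta,\infty))>0$, we have $0<m(\delta)<\infty$. A regular conditional probability of $\n$ given $\Delta$ is defined at these $\delta$ by
\[
\n[F(\T)\mid\Delta=\delta]=\frac1{m(\delta)}\sum_{k\geq0}\frac{\g(\delta)^k}{(k+1)!}\,
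\n\bigg[\ind{\Delta<\delta}\int\prod_{i=1}^{k+1}\mu(\dd x_i)\,\QQ_\delta(\dd\T_i)\,
F\big(\T\circledast_{i=1}^{k+1}(x_i,\T_i)\big)\bigg].
\]
Only the term $k=0$ remains if $\delta$ is not an atom of $\pi$. If $\pi$ is infinite, then $\n[\Delta=0]=0$. If $\pi$ is finite, then $\n[F(\T)\ind{\Delta=0}]=\n^{\psi_0}[F(\T)\e^{-\langle\pi,1\rangle\sigma}]$.
\end{thm}

Theorem~\ref{thm:main} gives the version without the Grey condition, which is \cite[Theorem 5.7]{ADN}. The proof has two ingredients.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Distinguishing a node of the tree amounts to grafting a forest at a point sampled from $\mu$, with root degree sampled from $\pi$ (Lemma~\ref{lem:node}). This is a Palm formula, and we do not claim that the idea is new. Related computations give the dislocation measure of the fragmentation at nodes, see Miermont \cite{Mie} and Abraham and Delmas \cite{AD08}.
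\item We distinguish the \emph{first} node of maximal degree in the order of exploration. There is exactly one such node, even when the maximum is attained several times. So (i) is already a disintegration with respect to $\Delta$, and iterating it gives the series.
\end{enumerate}

The local limits follow quickly. Let $W_\delta$ be the number of nodes with degree larger than $\delta$, and $Z_\delta$ the number of those which do not descend from another such node. Let $A_\delta$ be one of the four conditionings
\begin{equation}\label{eq:events}
\{\Delta=\delta\},\qquad\{\Delta>\delta\},\qquad\{Z_\delta=1\},\qquad\{W_\delta=1\}.
\end{equation}

\begin{thm}\label{thm:introlimit}
Suppose that $\pi$ has unbounded support. Condition on $A_\delta$ and let $\delta\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\alpha>0$, the largest node is unique with probability tending to $1$. The tree cut at this node and pointed there converges in total variation to $\alpha\,\n[\dd\T]\,\mu(\dd x)$. Jointly, the subtrees above the node converge to an independent Poisson measure with intensity $\dd\ell\,\n[\dd\T]$.
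\item If $\alpha=0$, then for every $h>0$ the part of $\T$ below height $h$ converges in total variation to the part of the immortal tree below height $h$.
\end{enumerate}
\end{thm}

The precise statements are Theorems~\ref{thm:sub} and~\ref{thm:crit}. They contain \cite[Theorems 1.6 and 1.7]{ADN}. There, part (ii) for $A_\delta=\{\Delta=\delta\}$ is proved under the extra hypothesis
\[
\lim_{\delta\to\infty}\frac{\pi(\{\delta\})}{\n[\sigma\ind{\Delta<\delta}]\,\pi((\delta,\infty))\int_{[\delta,\infty)}r\,\pi(\dd r)}=0,
\]
which we do not need. For (ii) we adapt an argument of He \cite{He22}: bound the conditioned law from below by the branching property, then compare total masses.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:node} proves the Palm formula, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:limit}, on local limits, is an application and plays no part in that proof.

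\section{The exploration process and the Lévy tree}\label{sec:prelim}

From now on only \eqref{eq:infvar} is assumed. The facts recalled here come from \cite[Chapter 1]{DLG02} and from the excursion theory of Lévy processes \cite{Ber}. Test functions are nonnegative and measurable, and $0\cdot\infty=0$.

\subsection{Notation}
For a finite measure $\nu$ on $\R_+$, let $H(\nu)$ be the supremum of its support, with $H(0)=0$. For $a\geq0$, define $k_a\nu$ by $k_a\nu([0,x])=\nu([0,x])\wedge(\langle\nu,1\rangle-a)_+$. If $H(\nu)<\infty$, then $[\nu,\nu']$ is the sum of $\nu$ and of $\nu'$ translated by $H(\nu)$. The Dirac mass at $0$ is $\delta_0$. Let $\D$ be the Skorokhod space of paths with values in finite measures on $\R_+$. The lifetime of $\rho\in\D$ is $\sigma=\inf\{t>0:\rho_t=0\}$.

We shall use the Mecke formula \cite[Theorem 4.1]{LP} in the following form. If $(x_i)$ are the atoms of a Poisson measure with intensity $\kappa$, and $0\leq q\leq1$, then
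\begin{equation}\label{eq:mecke}
\EE\Big[\sum_i f(x_i)\prod_{j\neq i}q(x_j)\Big]=\langle\kappa,f\rangle\,\EE\Big[\prod_jq(x_j)\Big]=\langle\kappa,f\rangle\,\e^{-\langle\kappa,1-q\rangle}.
\end{equation}

\subsection{The exploration process}
Let $X$ be the Lévy process with $\EE[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$. Its jumps form a Poisson measure with intensity $\dd t\,\pi(\dd r)$. Put $I_t^s=\inf_{[s,t]}X$ and $I_t=I_t^0$. The process $I$ is continuous, and $\tau_r=\inf\{t:X_t=-r\}$ is finite for every $r>0$. The height process and the exploration process are given by
\[
H_t=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^t\ind{X_s<I_t^s+\varepsilon}\,\dd s
\quad\text{(in probability)},\qquad
\langle\rho_t,f\rangle=\int_{[0,t]}f(H_s)\,\dd_sI_t^s .
\]
We use the version $H_t=H(\rho_t)$. The process $\rho$ is càdlàg, with total mass $X-I$. It jumps exactly when $X$ does, and then $\rho_t=[\rho_{t-},(X_t-X_{t-})\delta_0]$.

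Started from a measure $\nu$, the exploration process is
\begin{equation}\label{eq:start}
\rho_t^\nu=[k_{-I_t}\nu,\rho_t].
\end{equation}
It is strong Markov in the filtration of $X$. We denote by $\PP_\nu^*$ its law when absorbed at $0$, and we put $\PP_r=\PP^*_{r\delta_0}$.

\subsection{The excursion measure}
Let $\n$ be the excursion measure of $\rho$ away from $0$, for the local time $-I$. Excursions leave $0$ and return to it continuously. The measure $\n$ is infinite, $\n[\sigma>s]<\infty$ for $s>0$, and $\n[\sigma]=1/\alpha$. Two properties will be used.
\begin{description}
\item[Markov property] On $\{\sigma>s\}$, given $(\rho_t,\,t\leq s)$, the path $\rho_{s+\cdot}$ has law $\PP^*_{\rho_s}$.
\item[Forests] Under $\PP_r$, the excursions of $X-I$ before $\tau_r$ define a Poisson measure $\sum_i\delta_{(\ell_i,\rho^i)}$ with intensity $\mathbf 1_{[0,r]}(\ell)\,\dd\ell\,\n[\dd\rho]$. The path runs through $(r-\ell_i)\delta_0+\rho^i$ in increasing order of $\ell_i$. Its lifetime is $\sum_i\sigma(\rho^i)$, and its jumps after time $0$ are those of the $\rho^i$.
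\end{description}

\subsection{Nodes and grafting}
Write $Y_t=\langle\rho_t,1\rangle$, with $Y_{0-}=0$. A \emph{node} of $\rho$ is a time $t\geq0$ with $Y_t>Y_{t-}$. Its \emph{degree} is $Y_t-Y_{t-}$ and its height is $H(\rho_t)$. Its \emph{descendants} are the later times which precede the return of $Y$ to $Y_{t-}$. The maximal degree is $\Delta$, with $\Delta=0$ if there is no node. Equivalently, $\Delta$ is the largest atom of the measures $\rho_t$, as in \cite{ADN}.

A càdlàg path with finite lifetime has finitely many nodes of degree at least $\delta>0$. Hence, if $\Delta>0$, there is a first node of degree $\Delta$, which we call $T_\Delta$. The same remark, applied to a Poissonian forest, gives
\begin{equation}\label{eq:tail}
\n[\Delta\geq\delta]<\infty\qquad\text{and}\qquad\PP_\delta(\Delta\leq\delta)=\e^{-\delta\n[\Delta>\delta]}=p(\delta)>0 .
\end{equation}
So all the objects in \eqref{eq:notation} are well defined.

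The graft of a forest $\rho'$, with lifetime $\sigma'$, on $\rho$ at time $s<\sigma$ is the path
\[
\big(\rho\circledast(s,\rho')\big)_t=
\begin{cases}
\rho_t&\text{if }t<s,\\
[\rho_s,\rho'_{t-s}]&\text{if }s\leq t<s+\sigma',\\
\rho_{t-\sigma'}&\text{if }t\geq s+\sigma'.
\end{cases}
\]
For distinct times $s_1,\dots,s_k$, the path $\rho\circledast_{i=1}^k(s_i,\rho_i)$ is obtained by performing the grafts in decreasing order of the $s_i$. Grafting times will be sampled from Lebesgue measure, so we may disregard the null set of times $s$ at which $\rho$ jumps or $H(\rho_s)=\infty$. The nodes of $\rho\circledast(s,\rho')$ are then those of $\rho$ and those of $\rho'$, with unchanged degrees. The root of $\rho'$ becomes the node $s$.

\subsection{The Lévy tree}
Under the Grey condition, $H$ is continuous and codes the Lévy tree \cite{DLG05}. The mass measure is the image of Lebesgue measure on $[0,\sigma]$, and the nodes are the infinite branching points. Grafting $\rho'$ at time $s$ inserts $H(\rho_s)+H(\rho'_\cdot)$ into the height process, so it grafts the forest coded by $\rho'$ at the point coded by $s$. Statements on trees therefore follow from statements on $\rho$ by taking functions of the coded tree.

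\section{Decomposition at a node}\label{sec:node}

\begin{lemma}\label{lem:node}
For every test function $G$ on $\R_+\times\D$,
\[
\n\Big[\sum_{t\text{ node of }\rho}G(t,\rho)\Big]
=\int\pi(\dd r)\,\n\bigg[\int_0^\sigma\dd s\int\PP_r(\dd\rho')\,G\big(s,\rho\circledast(s,\rho')\big)\bigg].
\]
\end{lemma}

\begin{proof}
We first describe the process started from $[\nu,r\delta_0]$. For $0\leq a\leq r$, we have $k_a[\nu,r\delta_0]=[\nu,(r-a)\delta_0]$. By \eqref{eq:start}, the process equals $[\nu,\rho^{r\delta_0}_t]$ before time $\tau_r$, and equals $\nu$ at that time. The strong Markov property at $\tau_r$ shows that
\begin{equation}\label{eq:split}
\PP^*_{[\nu,r\delta_0]}\text{ is the law of }\omega\circledast(0,\rho')\text{ under }\PP_\nu^*(\dd\omega)\,\PP_r(\dd\rho').
\end{equation}

Let $\rho|_s\omega$ denote the path which follows $\rho$ on $[0,s)$ and continues with $\omega$. Fix $\varepsilon>0$. The event $\{\sigma>\varepsilon\}$ has finite measure, and on it the path between times $\varepsilon$ and $\sigma$ is driven by a copy of $X$. The jump times of this copy are exhausted by a sequence of stopping times. Apply the strong Markov property at each of them, and then the compensation formula for the jumps of $X$. Since $\rho_{s-}=\rho_s$ for almost every $s$, we obtain
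\begin{align*}
\n\Big[\sum_{\text{nodes }t>\varepsilon}G(t,\rho)\Big]
&=\n\Big[\sum_{\text{nodes }t>\varepsilon}\int\PP^*_{[\rho_{t-},(Y_t-Y_{t-})\delta_0]}(\dd\omega)\,G(t,\rho|_t\omega)\Big]\\
&=\int\pi(\dd r)\int_\varepsilon^\infty\dd s\;\n\Big[\ind{s<\sigma}\int\PP^*_{[\rho_s,r\delta_0]}(\dd\omega)\,G(s,\rho|_s\omega)\Big].
\end{align*}
By \eqref{eq:split}, the last expectation equals
\[
\n\Big[\ind{s<\sigma}\int\PP^*_{\rho_s}(\dd\omega)\int\PP_r(\dd\rho')\,G\big(s,(\rho|_s\omega)\circledast(s,\rho')\big)\Big].
\]
The Markov property at the fixed time $s$ allows us to replace $\rho|_s\omega$ by $\rho$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\section{Conditioning on $\Delta=\delta$}\label{sec:main}

\begin{thm}\label{thm:main}
Assume \eqref{eq:infvar}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item On $(0,\infty)$, we have $\n[\Delta\in\dd\delta]=p(\delta)m(\delta)\,\pi(\dd\delta)$. For every $\delta>0$ with $\pi([\delta,\infty))>0$, we have $0<m(\delta)<\infty$, and the formula
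\begin{multline}\label{eq:main}
\n[F(\rho)\mid\Delta=\delta]=\frac1{m(\delta)}\sum_{k\geq0}\frac{\g(\delta)^k}{(k+1)!}\\
\times\n\bigg[\ind{\Delta<\delta}\int\prod_{i=1}^{k+1}\mathbf 1_{[0,\sigma]}(s_i)\,\dd s_i\,\QQ_\delta(\dd\rho_i)\,F\big(\rho\circledast_{i=1}^{k+1}(s_i,\rho_i)\big)\bigg]
\end{multline}
defines a regular conditional probability of $\n$ given $\Delta$ on $\{\Delta>0\}$.
\item If $\pi$ is infinite, then $\n[\Delta=0]=0$. If $\pi$ is finite, then
\[
\n[F(\rho)\ind{\Delta=0}]=\n^{\psi_0}[F(\rho)\e^{-\langle\pi,1\rangle\sigma}].
\]
\end{enumerate}
\end{thm}

Let $T_\delta$ be the first node of degree at least $\delta$, with $T_\delta=\sigma$ if there is none. Define a kernel $K_\delta$ and a measure $\Lambda_\delta$ by
\begin{equation}\label{eq:kernel}
K_\delta F(\rho)=\int_0^{T_\delta}\dd s\int\QQ_\delta(\dd\rho')\,F\big(\rho\circledast(s,\rho')\big),\qquad
\Lambda_\delta(F)=\n\big[\ind{\Delta\leq\delta}K_\delta F\big].
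\end{equation}
In words, $K_\delta$ inserts a node of degree $\delta$ ahead of all the existing ones of degree at least $\delta$. The measure $\Lambda_\delta$ is carried by $\{\Delta=\delta\}$. It depends measurably on $\delta$, because $\PP_\delta$ is the law of a measurable function of $(\delta,X)$.

\begin{proof}[Proof of \textup{(i)}]
\emph{Step 1: disintegration.} Take $G(t,\rho)=F(\rho)\ind{t=T_\Delta}$ in Lemma~\ref{lem:node}. If $\rho'$ has root degree $\delta$, then $s$ is the first largest node of $\rho\circledast(s,\rho')$ if and only if
\[
\Delta(\rho')\leq\delta,\qquad\Delta(\rho)\leq\delta\qquad\text{and}\qquad s<T_\delta(\rho).
\]
The first condition has probability $p(\delta)$ under $\PP_\delta$. Therefore
\begin{equation}\label{eq:disint}
\n[F\ind{\Delta>0}]=\int\pi(\dd\delta)\,p(\delta)\,\Lambda_\delta(F).
\end{equation}

\emph{Step 2: iteration.} Fix any $\delta>0$, and write $K=K_\delta$ and $\g=\g(\delta)$. Applied to $F\ind{\Delta=\delta}$, identity \eqref{eq:disint} gives $\n[F\ind{\Delta=\delta}]=\g\,\Lambda_\delta(F)$. Equivalently,
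\[
\n[\ind{\Delta\leq\delta}F]=\n[\ind{\Delta<\delta}F]+\g\,\n[\ind{\Delta\leq\delta}KF].
\]
Substituting this equation into itself gives, for every $n\geq1$,
\[
\n[\ind{\Delta\leq\delta}F]=\sum_{k<n}\g^k\,\n[\ind{\Delta<\delta}K^kF]+\g^n\,\n[\ind{\Delta\leq\delta}K^nF].
\]
The last term, as a measure in $F$, is at most $\n$. It is carried by the set $B_n$ of paths with at least $n$ nodes of degree $\delta$. The sets $B_n$ decrease to an $\n$-null set, and $\n[B_1]<\infty$ by \eqref{eq:tail}. So the total mass of this term tends to $0$, and we get the equality of measures
\[
\n[\ind{\Delta\leq\delta}F]=\sum_{k\geq0}\g^k\,\n[\ind{\Delta<\delta}K^kF].
\]
Replacing $F$ by $KF$ yields
\begin{equation}\label{eq:series}
\Lambda_\delta(F)=\sum_{k\geq0}\g^k\,\n[\ind{\Delta<\delta}K^{k+1}F].
\end{equation}
If $\Delta(\rho)<\delta$, then $T_\delta=\sigma$. After a graft by $K$ at time $s$, the new value of $T_\delta$ is $s$. Hence
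\[
K^{k+1}F(\rho)=\int_{\sigma>s_1>\dots>s_{k+1}>0}\ \prod_{i=1}^{k+1}\dd s_i\,\QQ_\delta(\dd\rho_i)\,F\big(\rho\circledast_{i=1}^{k+1}(s_i,\rho_i)\big).
\]
By symmetry, this is $1/(k+1)!$ times the integral over $[0,\sigma]^{k+1}$. Thus $\Lambda_\delta(F)$ is the series in \eqref{eq:main}, and in particular $\Lambda_\delta(1)=m(\delta)$.

\emph{Step 3: normalization.} Taking a function of $\Delta$ in \eqref{eq:disint} gives $\n[\Delta\in\dd\delta]=p(\delta)m(\delta)\,\pi(\dd\delta)$. Since $\n$ is infinite and $\n[\Delta\geq\delta]$ is finite, we have $m(\delta)>0$, and also $m<\infty$ $\pi$-almost everywhere. In particular $m$ is finite at every atom of $\pi$. If $\delta$ is not an atom and $\pi([\delta,\infty))>0$, there is some $r>\delta$ with $m(r)<\infty$. Then $m(\delta)=\n[\sigma\ind{\Delta<\delta}]\leq m(r)<\infty$.

The set of $\delta$ with $\pi([\delta,\infty))>0$ carries $\pi$. On this set, $\Lambda_\delta/m(\delta)$ is a measurable family of probability measures, each carried by $\{\Delta=\delta\}$. Identity \eqref{eq:disint} now reads
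\[
\n[F\ind{\Delta>0}]=\int_{(0,\infty)}\n[\Delta\in\dd\delta]\,\frac{\Lambda_\delta(F)}{m(\delta)},
\]
which proves (i).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
If $\pi$ is infinite, the jump times of $X$ are dense, so every excursion has a node.

Suppose that $c=\langle\pi,1\rangle$ is finite. Then $X$ is the sum of a Lévy process with exponent $\psi_0$ and an independent compound Poisson process of rate $c$. The exploration processes for $\psi$ and $\psi_0$ agree until the first jump of the compound Poisson process. So, for forests with root degree $1$ and any test function $\Phi$,
\[
\EE^{\psi}_1\Big[\Phi\prod_j\ind{\Delta(\rho^j)=0}\Big]=\EE^{\psi_0}_1\Big[\Phi\prod_j\e^{-c\sigma(\rho^j)}\Big].
\]
Let $b>0$ be the common value for $\Phi=1$. For $\Phi=\sum_iF(\rho^i)$, formula \eqref{eq:mecke} turns the two sides into $b\,\n[F\ind{\Delta=0}]$ and $b\,\n^{\psi_0}[F\e^{-c\sigma}]$.
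\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:intro}.

On $\{\Delta>0\}$, write $\rho=\rho^-\circledast(T_\Delta,\rho^+)$, where $\rho^+$ is the forest formed by $T_\Delta$ and its descendants. The definition \eqref{eq:kernel} of $\Lambda_\delta$ gives a second description of the conditional law, with a single graft even when $\delta$ is an atom.

\begin{corollary}\label{cor:first}
Under $\n[\,\cdot\mid\Delta=\delta]$, the pair $(T_\Delta,\rho^-)$ has law
\[
m(\delta)^{-1}\ind{0<s<T_\delta,\ \Delta\leq\delta}\,\dd s\,\n[\dd\rho],
\]
and $\rho^+$ is independent of it, with law $\QQ_\delta$.
\end{corollary}

\section{Local limits for a large maximal degree}\label{sec:limit}

In this section $\pi$ has unbounded support and $A_\delta$ is one of the conditionings \eqref{eq:events}. We have $\{W_\delta=1\}\subset\{Z_\delta=1\}\subset\{\Delta>\delta\}$. Distinguishing the only node of degree larger than $\delta$ in Lemma~\ref{lem:node} gives
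\begin{equation}\label{eq:one}
\n[W_\delta=1]=\n[\sigma\ind{\Delta\leq\delta}]\int_{(\delta,\infty)}\e^{-r\n[\Delta>\delta]}\,\pi(\dd r)>0 .
\end{equation}
So these three events have positive and finite measure.

We need some classical facts on levels \cite[Section 1.3 and Proposition 4.2.3]{DLG02}. Fix $h>0$. Let $r_h(\rho)$ be the path $\rho$ with the times at which $H>h$ removed, and let $L^h$ be the total local time of $H$ at level $h$. Under $\n$, given $r_h(\rho)$, the excursions $\rho^i$ of $\rho$ above level $h$, shifted down by $h$, are the atoms of a Poisson measure with intensity $L^h\n$. This is the branching property. Moreover,
\begin{equation}\label{eq:levels}
\n[L^h]=\e^{-\alpha h}\qquad\text{and}\qquad\n\Big[\int_0^\sigma f(H_s)\,\dd s\Big]=\int_0^\infty\e^{-\alpha a}f(a)\,\dd a .
\end{equation}

\subsection{The subcritical case}
Let $(S,\rho^\circ)$ have law $\alpha\ind{0<s<\sigma}\,\dd s\,\n[\dd\rho]$. Let $\F$ be an independent Poisson measure on $\R_+\times\D$ with intensity $\dd\ell\,\n[\dd\rho]$. Denote by $\F^+$ the point measure of the excursions of the forest $\rho^+$. A subscript $a$ means restriction to $[0,a]\times\D$.

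\begin{thm}\label{thm:sub}
Assume $\alpha>0$. For every $a>0$, the law of $(T_\Delta,\rho^-,\F^+_a)$ given $A_\delta$ converges in total variation to that of $(S,\rho^\circ,\F_a)$ as $\delta\to\infty$. The conditional probability that the largest node is unique tends to $1$, and the height of $T_\Delta$ converges to an exponential variable with mean $1/\alpha$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:node}, the number of nodes with degree in a Borel set $B$ has integral $\pi(B)/\alpha$ under $\n$. Hence
\begin{equation}\label{eq:count}
\alpha\,\n[\Delta>\delta]\leq\pi((\delta,\infty))\qquad\text{and}\qquad
\alpha\,\delta\,\n[\Delta\geq\delta]\leq b_\delta:=\int_{[\delta,\infty)}r\,\pi(\dd r)\longrightarrow0 .
\end{equation}

First take $A_\delta=\{\Delta=\delta\}$ with $\delta\geq a$. Let $\rho'$ have law $\PP_\delta$ and be independent of $(S,\rho^\circ)$. Its excursions with $\ell\leq a$ are distributed as $\F_a$. By Corollary~\ref{cor:first}, the triple $(T_\Delta,\rho^-,\rho^+)$ is distributed as $(S,\rho^\circ,\rho')$ conditioned on
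\[
\{S<T_\delta(\rho^\circ),\ \Delta(\rho^\circ)\leq\delta,\ \Delta(\rho')\leq\delta\}.
\]
This event contains the event that all the nodes of $\rho^\circ$ and $\rho'$, except the root of $\rho'$, have degree less than $\delta$. On the smaller event the largest node is unique. Its probability is
\[
\alpha\,\n[\sigma\ind{\Delta<\delta}]\,\e^{-\delta\n[\Delta\geq\delta]},
\]
which tends to $1$ by \eqref{eq:count}. This proves the convergence and the uniqueness.

The law given $\{\Delta>\delta\}$ is a mixture of the laws given $\{\Delta=r\}$, $r>\delta$, so the same conclusions hold for it. Next, \eqref{eq:one}, \eqref{eq:count} and the inequality $\e^{-x}\geq1-x$ give
\[
\frac{\n[W_\delta=1]}{\n[\Delta>\delta]}\geq\n[\sigma\ind{\Delta\leq\delta}]\,(\alpha-b_\delta)\longrightarrow1 .
\]
So the laws given $\{W_\delta=1\}$ and $\{Z_\delta=1\}$ are at vanishing total variation distance from the law given $\{\Delta>\delta\}$. Finally, the height of $T_\Delta$ is $H(\rho^-_{T_\Delta})$, and $H(\rho^\circ_S)$ is exponential with mean $1/\alpha$ by \eqref{eq:levels}.
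\end{proof}

\begin{remark}
In \cite[Sections 7 and 8]{ADN}, the forest is encoded by the path $\rho^+$ with its atom at $0$ deleted. This path is the concatenation of the excursions in $\F^+$, so $\F_a^+$ determines it up to the total lifetime of the excursions in $\F_a^+$. For $\F_a$, that time is distributed as $\tau_a$ and tends to infinity with $a$. Hence this path converges in law for the Skorokhod topology, jointly with $(T_\Delta,\rho^-)$, to an independent exploration process started from $0$.
\end{remark}

\subsection{The critical case}
When $\alpha=0$, the measure $\n[L^h\,;\,r_h(\rho)\in\cdot\,]$ is a probability by \eqref{eq:levels}. Under the Grey condition, it describes the immortal tree below height $h$ \cite[Lemma 3.2]{Duq}.

\begin{thm}\label{thm:crit}
Assume $\alpha=0$. For every $h>0$, the law of $r_h(\rho)$ given $A_\delta$ converges in total variation to $\n[L^h\,;\,r_h(\rho)\in\cdot\,]$ as $\delta\to\infty$.
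\end{thm}

\begin{proof}
Let $\Delta_h$ be the maximal degree of the nodes at height at most $h$, which is a function of $r_h(\rho)$. Set
\[
\varphi_\delta=L^h\,\e^{-L^h\n[\Delta\geq\delta]}\,\ind{\Delta_h<\delta}.
\]
Let $F$ be a test function of $r_h(\rho)$. The branching property and \eqref{eq:mecke} give, for every test function $\Psi$,
\begin{equation}\label{eq:level}
\n\Big[F\,\ind{\Delta_h<\delta}\sum_i\Psi(\rho^i)\prod_{j\neq i}\ind{\Delta(\rho^j)<\delta}\Big]=\n[F\varphi_\delta]\,\n[\Psi].
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\n[F\mid A_\delta]\geq\n[F\varphi_\delta].
\end{equation}

If $\n[A_\delta]>0$, take $\Psi=\mathbf 1_{A_\delta}$. Since $A_\delta\subset\{\Delta\geq\delta\}$, at most one term of the sum in \eqref{eq:level} is nonzero. If the $i$-th term is nonzero and $\Delta_h<\delta$, then all the nodes of $\rho$ with degree at least $\delta$ lie in $\rho^i\in A_\delta$, so that $\rho\in A_\delta$. The left side of \eqref{eq:level} is thus at most $\n[F\mathbf 1_{A_\delta}]$, which gives \eqref{eq:lower}.

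Otherwise $A_\delta=\{\Delta=\delta\}$ and $\delta$ is not an atom of $\pi$. Take $\Psi=\sigma\ind{\Delta<\delta}$, so that $\n[\Psi]=m(\delta)$. The left side of \eqref{eq:level} is then
\[
\n\Big[F\,\ind{\Delta<\delta}\int_0^\sigma\ind{H_s>h}\,\dd s\Big].
\]
A graft above level $h$ does not change $r_h(\rho)$, so this is at most $\Lambda_\delta(F)$. Again \eqref{eq:lower} follows.

By \eqref{eq:lower} and the bound $\varphi_\delta\leq L^h$, both probability measures in the statement dominate $\n[\varphi_\delta\,;\,r_h(\rho)\in\cdot\,]$. Their total variation distance is therefore at most $1-\n[\varphi_\delta]$. As $\delta\to\infty$, we have $\n[\Delta\geq\delta]\downarrow0$ by \eqref{eq:tail}, hence $\varphi_\delta\uparrow L^h$ and $\n[\varphi_\delta]\uparrow1$.
\end{proof}

\begin{center}
\textbf{Index of notation}

\medskip
\begin{tabular}{ll}
$\n$, $\PP_r$ & excursion measure; law of the forest with root degree $r$\\
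$\sigma$, $\Delta$ & lifetime; maximal degree\\
$T_\delta$, $T_\Delta$ & first node of degree at least $\delta$; first node of maximal degree\\
$\rho^+$, $\rho^-$ & forest above $T_\Delta$; path left after removing it\\
$\QQ_\delta$, $p$, $\g$, $M_\delta$, $m$ & see \eqref{eq:notation}\\
$K_\delta$, $\Lambda_\delta$ & grafting kernel and unnormalized conditional law, see \eqref{eq:kernel}
\end{tabular}
\end{center}

\end{document}
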